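# Strong Secrecy at Negligible Cost: A Short Proof and a Corrected Converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the theorem of Chou, Vellambi, Bloch, and Kliewer on sending a confidential source and a public source over a wiretap channel with a seed of vanishing rate. We give a short proof of its direct part that uses no seed, source code, typical set, or Rényi entropy. The codebook is indexed by the source sequences themselves, and one conditional expectation yields both reliability and secrecy. The converse part is false as stated, and we give a counterexample. It becomes true when $I(X;Y|Q)$ is replaced by $I(X;Y)$ in the sum constraint and the cardinality bound is adjusted. Our direct proof covers this larger region, and we prove the matching converse. We also determine when the original converse does hold.

## I. Introduction

A wiretap encoder hides a message by randomizing the transmitted codeword [2], [3]. The randomization consumes rate, but this rate can carry other useful data [3], [4]. Real data are not uniformly distributed, however, and optimal compression does not make them uniform in variational distance [5].

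Chou, Vellambi, Bloch, and Kliewer [1] show that a non-uniform public source can nevertheless protect a confidential source, with the help of a seed of sub-linear length. They give two proofs, both of which first compress the sources. One controls the Rényi entropy of the compressed public source and then analyzes a wiretap code with non-uniform randomization. The other builds a seeded compression code with nearly uniform output and couples it to a standard wiretap code.

The objective of this paper is a simpler proof. The difficulty in [1] comes from compression, so we do not compress: every pair of source sequences receives its own random codeword. Given what was sent and received, the likelihood of any other codeword has an explicit mean. Markov's inequality turns this mean into reliability, and Jensen's inequality turns it into secrecy. The only limit theorem needed is the weak law of large numbers.

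Our results relate to [1, Theorem 1] as follows.

- The direct part is proved in full, under weaker hypotheses and without a seed.
- The converse part cannot be proved as stated, because it is false. We prove a corrected converse that matches our direct part, and we recover the stated one in all cases where it is true.

The closest earlier results, and the origins of the ideas we use, are described in two remarks.

*Remark 1.* For uniform messages and a deterministic encoder, the capacity region is due to Oohama and Watanabe [6], [7]. Our corrected region coincides with theirs (Remark 4), so the region itself is not new. The direct proof in [7] uses exponential resolvability bounds and rate splitting, and does not cover non-uniform sources. Non-uniform randomization is treated through Rényi entropies in [8] and [9]. Our converse follows the method of Csiszár and Körner [3], in the telescoping form of [10]. It avoids the second auxiliary random variable used in [1] and [7].

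*Remark 2.* The ingredients of our direct proof are known separately. Codebooks indexed by source sequences appear in [11, Problem 5.16], and superposition coding for secrecy appears in [3]. Conditioning on the transmitted codeword and applying Jensen's inequality to the others is the technique of Hayashi [12], Hou and Kramer [13], and Yassaee, Aref, and Gohari [14]. Applying it to the Bhattacharyya coefficient (fidelity) is an idea of Yassaee [15]. That a non-uniform memoryless source can drive resolvability at its Shannon entropy was shown in [13, Lemma 1], using typical sets, and in [16]. Our contribution is to combine these ideas so that the source-coding layer and the typicality estimates are no longer needed. We invoke none of these results.

Section II states the model, the results, and the counterexample. Section III contains the whole direct proof, and Section IV concludes. The converse statements are proved in the appendices.

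## II. Preliminaries and Problem Statement

### A. Notation

All alphabets are finite, and logarithms are in base 2. The variational distance is $\mathbb V(P,P')\triangleq\sum_z|P(z)-P'(z)|$. We write $Q-X-YZ$ when the joint distribution has the form $p_{QX}\,p_{YZ|X}$, where $p_{YZ|X}$ is the given channel.

### B. Wiretap channel model

Alice observes two independent discrete memoryless sources: a confidential source $V_c$ and a public source $V_p$. Their entropies are $H_c\triangleq H(V_c)$ and $H_p\triangleq H(V_p)$. She uses a discrete memoryless channel $p_{YZ|X}$, whose output $Y$ goes to Bob and whose output $Z$ goes to Eve.

**Definition 1** ([1])**.** A code $\mathcal C_n$ consists of

- a deterministic encoder $X^n=f_n(V_c^n,V_p^n,U)$, where $U$ is a uniform seed of $d_n$ bits, independent of the sources;
- a decoder $g_n:\mathcal Y^n\to\mathcal V_c^n\times\mathcal V_p^n$.

The seed is *shared* if $g_n$ may also depend on $U$. The error probability and the secrecy metric are

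$$\mathbf P_e(\mathcal C_n)\triangleq\mathbb P\big[g_n(Y^n)\ne(V_c^n,V_p^n)\big],\qquad \mathbf S(\mathcal C_n)\triangleq\max_{v\in\mathcal V_c^n}\mathbb V\big(p_{Z^n|V_c^n=v},\,p_{Z^n}\big).$$

The sources are *transmissible* if some sequence of codes has $d_n/n\to0$, $\mathbf P_e(\mathcal C_n)\to0$, and $\mathbf S(\mathcal C_n)\to0$.

### C. Source-channel coding theorem

For $Q-X-YZ$, consider the conditions

$$H_c+H_p\le I(X;Y|Q),\tag{1a}$$

$$H_c\le I(X;Y|Q)-I(X;Z|Q),\tag{1b}$$

$$H_p\ge I(X;Z|Q).\tag{1c}$$

Theorem 1 of [1] asserts that the sources are transmissible if (1a)–(1c) hold strictly for some $Q-X-YZ$. It also asserts that transmissibility implies (1a)–(1c) for some $Q-X-YZ$ with $|\mathcal Q|\le3$. We replace (1a) with

$$H_c+H_p\le I(X;Y).\tag{2}$$

This condition is weaker, since $I(X;Y)=I(Q;Y)+I(X;Y|Q)$.

**Theorem 1.**

1. If (2), (1b), and (1c) hold strictly for some $Q-X-YZ$, then the sources are transmissible with $d_n=0$. In particular, this is so if (1a)–(1c) hold strictly.
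2. If the sources are transmissible, even with a shared seed, then (2), (1b), and (1c) hold for some $Q-X-YZ$ with $|\mathcal Q|\le|\mathcal X|+2$.

Part 1 is proved in Section III and part 2 in Appendix A. The following example shows that both changes to the converse of [1] are necessary.

**Example.** Let $X=(X',X'')\in\{0,1\}\times\{1,2,3,4\}$. Bob receives $X'$ without noise, and receives $X''$ through an erasure channel with erasure probability $1/2$. Eve receives $Z=X''$. Let $V_c$ be a uniform bit, and let $V_p$ be a biased bit with $H_p=0.9$.

Alice sends $V_c^n$ uncoded on the first component. She sends $V_p^n$ on the second component with an ordinary deterministic source-channel code. The erasure channel has capacity $1>H_p$, so Shannon's source-channel theorem [11] gives $\mathbf P_e\to0$. Since $Z^n$ is a function of $V_p^n$, we have $\mathbf S=0$. The sources are therefore transmissible.

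On the other hand, every $Q-X-YZ$ satisfies $I(X;Z|Q)=H(X''|Q)$ and

$$I(X;Y|Q)=H(X'|Q)+\tfrac12H(X''|X'Q)\le1+\tfrac12H(X''|Q).$$

Conditions (1a) and (1c) would give $1.9\le1+0.45$. Hence no $Q$, of any cardinality, satisfies (1a)–(1c).

The bound $|\mathcal Q|\le3$ also cannot be kept once (1a) is replaced by (2). Here (1b) forces $H(X''|Q)=0$. The display above, applied with a constant auxiliary variable, shows that (2) forces $H(X'')\ge1.8>\log3$. Thus $|\mathcal Q|\ge4$.

*Remark 3.* The error in [1, Appendix A] is the last equality in the bound on $I(V_p^nV_c^nU;Y^n)$. That step identifies $I(XQ;Y)$ with $I(X;Y|Q)$ and so loses $I(Q;Y)$. In general $Q$ is more than a time-sharing variable: it can carry the part of the public source that is not needed for randomization.

The original converse survives in the following form.

**Proposition 1.** Suppose that the sources are transmissible, possibly with a shared seed. Then (1a)–(1c) hold for some $Q-X-YZ$ with $|\mathcal Q|\le3$ if and only if (1a) and (1b) hold together for some $Q-X-YZ$. This is the case if either

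1. Bob's channel is less noisy than Eve's, i.e., $I(Q;Y)\ge I(Q;Z)$ for all $Q-X-YZ$; or
2. $H_p\le I(X;Z)$ for some input distribution that maximizes $I(X;Y)-I(X;Z)$.

*Proof.* See Appendix B. ∎

*Remark 4.* With no common message, the deterministic-encoder region of [7, Sec. II-B] consists of (1b), (1c), and
$$H_c+H_p\le I(X;Y|Q)+\min\{I(Q;Y),I(Q;Z)\}.$$
This last bound implies (2). Conversely, suppose that it fails while (2), (1b), and (1c) hold. Then $H_c+H_p>I(X;Y|Q)+I(Q;Z)$, and (1b) gives $H_p>I(X;Z)$. By (2), a constant $Q$ now satisfies all three conditions of [7]. The two regions are therefore equal.

## III. Coding Architecture Based on Source-Indexed Codebooks

Fix $Q-X-YZ$ such that (2), (1b), and (1c) hold strictly. By (1b) and (1c), there is $\theta\in(0,1]$ with

$$I(X;Z|Q)<\theta H_p<I(X;Y|Q)-H_c.\tag{3}$$

Write $V_p^n=(A,B)$, where $B$ consists of the last $\lceil\theta n\rceil$ symbols. Set $C\triangleq V_c^n$ and $M\triangleq(A,B,C)$. The three parts of $M$ are independent, and $B$ will serve to hide $C$. Under the hypotheses of [1] one may take $\theta=1$, in which case $A$ is empty.

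In this section, $p(\cdot)$ and $p(\cdot|\cdot)$ always denote product distributions built from $p_{V_c}$, $p_{V_p}$, and $p_{QXYZ}$. They do not depend on the codebook. For instance, $p(y^n|q^n)=\prod_ip_{Y|Q}(y_i|q_i)$.

### A. Random codebooks indexed by source sequences

Independently for each $a$, draw $q^n(a)$ from $p(q^n)$. Then, independently for each $m=(a,b,c)$, draw $x^n(m)$ from $p(x^n|q^n(a))$. Call this codebook $\Gamma$; it is independent of $M$. Alice sends $X^n\triangleq x^n(M)$. Bob outputs an $\hat M$ that maximizes $p(m)\,p(Y^n|x^n(m))$ over $m$, with ties broken by a fixed rule.

Given the codebook, define the following distributions on $\mathcal Z^n$:

$$P_{a,c}\triangleq\sum_bp(b)\,p(\cdot|x^n(a,b,c)),\qquad P_c\triangleq\sum_ap(a)P_{a,c},\qquad \bar P\triangleq\sum_ap(a)\,p(\cdot|q^n(a)).$$

Thus $P_c$ is the distribution of Eve's observation when the confidential sequence is $c$, while $\bar P$ does not depend on $c$. Let $\Delta(c)\triangleq\mathbb V(P_c,\bar P)$.

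**Proposition 2.** On average over $\Gamma$, we have $\mathbb P[\hat M\ne M]\to0$ and $\mathbb E[\Delta(C)]\to0$.

*Proof.* Let $Q^n\triangleq q^n(A)$ and $F\triangleq(M,Q^n,X^n,Y^n,Z^n)$. By construction, $(Q^n,X^n,Y^n,Z^n)$ is i.i.d. according to $p_{QXYZ}$ and independent of $M$.

The channel outputs depend on $\Gamma$ only through $X^n$. Hence, given $F$, a codeword $x^n(m)$ with $m=(a,b,c)\ne M$ has distribution $p(x^n|Q^n)$ if $a=A$, and $p(x^n)$ otherwise. For $m\neq M$, it follows that

$$\mathbb E\big[p(Y^n|x^n(m))\,\big|\,F\big]=\begin{cases}p(Y^n|Q^n)&\text{if }a=A,\\ p(Y^n)&\text{if }a\ne A,\end{cases}\tag{4}$$

and the same holds with $Z^n$ in place of $Y^n$.

Consider the ratios

$$\alpha_n\triangleq\frac{p(Y^n)}{p(M)\,p(Y^n|X^n)},\qquad \beta_n\triangleq\frac{p(Y^n|Q^n)}{p(B,C)\,p(Y^n|X^n)},\qquad \gamma_n\triangleq\frac{p(B)\,p(Z^n|X^n)}{p(Z^n|Q^n)},$$

which are functions of $F$ and are almost surely positive and finite. By the weak law of large numbers, their logarithms divided by $n$ converge in probability to

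$$H_c+H_p-I(X;Y),\qquad H_c+\theta H_p-I(X;Y|Q),\qquad I(X;Z|Q)-\theta H_p,$$

respectively. These limits are negative by the strict form of (2) and by (3). Hence $\alpha_n,\beta_n,\gamma_n\to0$ in probability.

*Reliability.* An error implies

$$\sum_{m\ne M}p(m)\,p(Y^n|x^n(m))\ \ge\ p(M)\,p(Y^n|X^n).$$

By (4), the left-hand side has conditional mean at most $p(Y^n)+p(A)\,p(Y^n|Q^n)$ given $F$. Markov's inequality given $F$, followed by bounded convergence, yields

$$\mathbb P[\hat M\ne M]\le\mathbb E\big[\min\{1,\alpha_n+\beta_n\}\big]\to0.$$

*Secrecy.* Let $L\triangleq P_{A,C}(Z^n)/p(Z^n|Q^n)$. In the sum that defines $P_{A,C}$, the term $b=B$ contributes $\gamma_n$ to $L$. By (4), every other term contributes $p(b)$ in conditional mean. Hence $\mathbb E[L|F]\le1+\gamma_n$.

Now let

$$\rho\triangleq\sum_{z^n}\sqrt{P_{A,C}(z^n)\,p(z^n|Q^n)}\in[0,1].$$

Given $(\Gamma,A,C)$, the sequence $Z^n$ has distribution $P_{A,C}$, so $\rho=\mathbb E[L^{-1/2}\,|\,\Gamma,A,C]$. Jensen's inequality given $F$, for the convex function $t\mapsto t^{-1/2}$, and bounded convergence yield

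$$\mathbb E[\rho]=\mathbb E\big[L^{-1/2}\big]\ge\mathbb E\big[(1+\gamma_n)^{-1/2}\big]\to1.$$

Applying the Cauchy–Schwarz inequality to $|s-t|=|\sqrt s-\sqrt t|\,(\sqrt s+\sqrt t)$ gives

$$\mathbb V\big(P_{A,C},\,p(\cdot|Q^n)\big)\le\sqrt{(2-2\rho)(2+2\rho)}=2\sqrt{1-\rho^2}.$$

By the triangle inequality in the sum over $a$, and by the concavity of $t\mapsto\sqrt{1-t^2}$,

$$\mathbb E[\Delta(C)]\le\mathbb E\Big[\mathbb V\big(P_{A,C},\,p(\cdot|Q^n)\big)\Big]\le2\sqrt{1-(\mathbb E[\rho])^2}\to0.\qquad∎$$

### B. Achievability of Theorem 1 based on source-indexed codebooks

It remains to pass from an average over $c$ to a maximum. By Proposition 2, for all large $n$ there are a fixed codebook and a number $\epsilon_n\in(0,1)$, with $\epsilon_n\to0$, such that

$$\mathbb P[\hat M\ne M]+\mathbb E[\Delta(C)]\le\epsilon_n^2.$$

Call $c\in\mathcal V_c^n$ *good* if $\Delta(c)\le\epsilon_n$. By Markov's inequality, $C$ fails to be good with probability at most $\epsilon_n<1$. In particular, some $c_0$ is good.

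The final encoder sends $x^n(a,b,c)$ if $c$ is good, and $x^n(a,b,c_0)$ otherwise. The decoder is unchanged, so $\mathbf P_e(\mathcal C_n)\le\epsilon_n^2+\epsilon_n$.

Every distribution $p_{Z^n|V_c^n=v}$ now equals $P_c$ for a good $c$, and is thus within $\epsilon_n$ of $\bar P$. The same is true of their mixture $p_{Z^n}$, so $\mathbf S(\mathcal C_n)\le2\epsilon_n$. No seed has been used, and part 1 of Theorem 1 is proved. ∎

## IV. Conclusion

A public source can randomize a wiretap code without being compressed or made uniform. Once the codebook is indexed by source sequences, reliability and secrecy both follow from the identity (4), and no seed is required. Superposition adds one case to that identity and reaches the region of the corrected converse. The argument is non-constructive, so it does not replace the explicit compression codes of [1], nor their analysis of the seed length needed for uniform compression.

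## Appendix A: Converse of Theorem 1

Consider codes with a shared seed such that $d_n/n$, $\mathbf P_e$, and $\mathbf S$ all vanish. This includes the case in which the decoder ignores the seed.

*Two block inequalities.* Fano's inequality and data processing give

$$n(H_c+H_p)\le I(V_c^nV_p^n;Y^n|U)+o(n)\le I(X^n;Y^n)+o(n).\tag{5}$$

For each $v$, the distributions $p_{Z^n}$ and $p_{Z^n|V_c^n=v}$ can be coupled so that the two sequences differ with probability at most $\mathbf S/2$. By Fano's inequality, their entropies then differ by at most $1+\frac n2\mathbf S\log|\mathcal Z|$. Averaging over $v$ gives $I(V_c^n;Z^n)=o(n)$. Since $X^n$ is a function of $(V_c^n,V_p^n,U)$,

$$I(X^n;Z^n)\le I(V_c^n;Z^n)+H(V_p^nU)\le nH_p+o(n).\tag{6}$$

*Single-letterization.* Let $Q_i\triangleq(Y^{i-1},Z_{i+1}^n)$. Let $J$ be uniform on $\{1,\dots,n\}$ and independent of everything else, and set

$$Q\triangleq(J,Q_J),\qquad(X,Y,Z)\triangleq(X_J,Y_J,Z_J).$$

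Because the channel is memoryless, $Q-X-YZ$ holds, and

$$H(Y^n|X^n)=nH(Y|X),\qquad H(Z^n|X^n)=nH(Z|X).\tag{7}$$

The chain rule and the fact that conditioning reduces entropy give $H(Y^n)\le nH(Y)$ and $H(Z^n)\ge nH(Z|Q)$. A telescoping sum gives

$$H(Y^n)-H(Z^n)=\sum_{i=1}^n\big[H(Y^i,Z_{i+1}^n)-H(Y^{i-1},Z_i^n)\big]=n\big[H(Y|Q)-H(Z|Q)\big].$$

Subtracting (7) from these three relations, we obtain

$$I(X^n;Y^n)\le nI(X;Y),\qquad I(X^n;Z^n)\ge nI(X;Z|Q),$$

$$I(X^n;Y^n)-I(X^n;Z^n)=n\big[I(X;Y|Q)-I(X;Z|Q)\big].$$

Therefore (5) gives (2), inequality (6) gives (1c), and the two together give (1b), each up to a term $o(1)$.

*Limit and cardinality.* For an input distribution $\pi$, let $I_Y(\pi)$ and $I_Z(\pi)$ be the mutual informations across the two channels. Both are continuous in $\pi$. As $Q-X-YZ$ varies, the triple $(p_X,\,I(X;Y|Q),\,I(X;Z|Q))$ ranges over the convex hull $K$ of the compact set $\{(\pi,I_Y(\pi),I_Z(\pi))\}$.

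The set $K$ is compact, so the triples constructed above have a limit point in $K$. Since $I(X;Y)=I_Y(p_X)$, this point satisfies (2), (1b), and (1c) exactly. Finally, $K$ lies in an affine space of dimension $|\mathcal X|+1$. By Carathéodory's theorem, each of its points is attained with $|\mathcal Q|\le|\mathcal X|+2$. ∎

## Appendix B: Proof of Proposition 1

The "only if" direction is immediate. For the other direction, note that (1a)–(1c) depend only on the pair $(y,z)=(I(X;Y|Q),I(X;Z|Q))$. Such pairs form the convex hull of the planar set $\{(I_Y(\pi),I_Z(\pi))\}$. By Carathéodory's theorem, each of them is attained with $|\mathcal Q|\le3$.

Theorem 1 provides a pair $(y_0,z_0)$ satisfying (1b) and (1c). The hypothesis provides a pair $(y_1,z_1)$ satisfying (1a) and (1b). If $z_1\le H_p$, the second pair satisfies all three conditions. Otherwise $z_0\le H_p<z_1$, so the segment between the two pairs contains a point with $z=H_p$. This point satisfies (1c). It satisfies (1b) by convexity, and at $z=H_p$ condition (1b) is the same as (1a).

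In case 1, take $Q$ and $X$ from Theorem 1. Then

$$I(X;Y)-I(X;Z)=I(X;Y|Q)-I(X;Z|Q)+I(Q;Y)-I(Q;Z)\ge H_c.$$

Together with (2), this gives (1a) and (1b) for the same $X$ and a constant auxiliary variable.

In case 2, let $\pi^*$ be the maximizer. The right-hand side of (1b) is an average of values of $I_Y-I_Z$, so Theorem 1 gives $H_c\le I_Y(\pi^*)-I_Z(\pi^*)$. Adding $H_p\le I_Z(\pi^*)$ gives $H_c+H_p\le I_Y(\pi^*)$. Thus (1a) and (1b) hold for the input $\pi^*$ and a constant auxiliary variable. ∎
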